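\documentclass[12pt,reqno]{amsart}

\usepackage[centertags]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pro}{\mathsf{P}}
\newcommand{\Exp}{\mathsf{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dL}{\partial\Lambda}
\DeclareMathOperator{\Inn}{Int}

\let\be=\beta \let\de=\delta \let\ve=\varepsilon \let\ga=\gamma
\let\ka=\kappa \let\la=\lambda \let\om=\omega \let\si=\sigma
\let\De=\Delta \let\La=\Lambda \let\Om=\Omega

\begin{document}

\title[An elementary proof of chaotic size dependence]{An elementary
proof of chaotic size dependence in the Ising model with random
boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

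\subjclass{82B20, 82B44, 60K35}
\keywords{Random boundary conditions, metastates, Peierls argument,
influences.}

\begin{abstract}
Van Enter, Medved' and Neto\v cn\'y proved that the low-temperature
Ising model with bounded, symmetric, i.i.d.\ boundary fields almost
surely has the plus and the minus state as its set of limit points.
The limit is taken along all cubes if $d\geq4$ and along sparse
sequences of cubes if $d=2,3$. We give a short proof of their theorem
under the same hypotheses. It uses a Peierls estimate and the
Cauchy-Schwarz inequality in place of cluster expansions and a
local-limit theorem.
\end{abstract}

\maketitle

\section{Introduction}

A boundary condition drawn from a symmetric distribution favours
neither phase of the Ising ferromagnet on average, but a typical
sample strongly favours one of them. Which one depends on the volume.
Newman and Stein \cite{NeSt92} therefore expected the finite-volume
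Gibbs measures to keep switching between the plus and the minus
state, a simple instance of what they call chaotic size dependence.

Van Enter, Medved' and Neto\v cn\'y \cite{EMN} proved this for
boundary fields that are weak compared with the bulk coupling. They
split the Gibbs measure into a plus and a minus ensemble and control
each by a cluster expansion. A second expansion, whose polymers are
built from the clusters of the first, controls the characteristic
function of the free-energy difference between the ensembles. Fourier
inversion then shows that this difference is rarely small. Van Enter,
Neto\v cn\'y and Schaap \cite{ENS05} added a multi-scale analysis to
treat boundary bonds of full strength in $d=2$. Surveys can be found
in \cite{ENS06,EEL}. We know of no earlier proof of the theorem of
\cite{EMN} that avoids these expansions, and our purpose is to give
one.

The idea is easiest to see in the toy model of \cite{EMN}, where all
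spins are frozen to a common value $s=\pm1$. The Gibbs mean of $s$ is
then $m=\tanh S$, with $S$ the sum of the $N$ boundary fields, and
one has to show that $1-m^2$ is usually small. If the fields are
standard Gaussian, integration by parts gives
\[
  N\,\Exp(1-m^2)=\Exp(Sm)\leq\Exp|S|\leq\sqrt N .
\]
This computation hardly uses the form of $m$. It only needs that $m$
is bounded and that its response to each single field is at least a
constant times $1-m^2$. In the real model we define a sign $s$ which
records the phase of a configuration. The response of its Gibbs mean
to the field at $x$ is the covariance of $s$ with the spin at $x$,
and a Peierls estimate bounds this covariance from below by
$\frac12(1-m^2)$. So there is no need to approximate the free-energy
difference by a sum of independent variables, which is the hard part
of \cite{EMN}.

From \cite{EMN} we keep the splitting into two ensembles and the
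final Borel-Cantelli argument. The computation above is modelled on
the classical proof that a monotone Boolean function of $N$ bits has
total influence at most $\sqrt N$, see \cite[Section~2.3]{OD}. It is
also close in spirit to the fluctuation bounds of Aizenman and Wehr
\cite{AW}. The other ingredients are classical and are credited where
they appear.

Section~\ref{sec: model} states the theorem. The sign $s$ is
constructed in Section~\ref{sec: contours}, and
Section~\ref{sec: control} shows that it determines the phase.
Section~\ref{sec: prob} contains the estimate of $\Exp(1-m^2)$ and
completes the proof. We end with some comments in
Section~\ref{sec: remarks}.

\section{Model and Results}\label{sec: model}

Let $d\geq2$ and
\[
  \La_n=\{x\in\Z^d:\ -n/2<x_i\leq n/2\ \text{ for } i=1,\dots,d\},
\]
and let $\dL_n$ be the set of sites of $\La_n$ with a nearest
neighbour outside $\La_n$. A \emph{bond} is a pair
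$\langle x,y\rangle$ of nearest neighbours in $\La_n$. Paths run
along bonds, and distances are measured in the maximum norm. On
$\Om_n=\{-1,1\}^{\La_n}$ we consider the Hamiltonian
\begin{equation}\label{eq: H}
  H_n^\la(\si)=-\be\sum_{\langle x,y\rangle}(\si_x\si_y-1)
               -\sum_{x\in\dL_n}\la_x\si_x
\end{equation}
and the Gibbs measure $\mu_n^\la(\si)=e^{-H_n^\la(\si)}/Z_n^\la$. The
fields $\{\la_x\}_{x\in\Z^d}$ are i.i.d., with joint law $\Pro$ and
expectation $\Exp$. We regard $\mu_n^\la$ as a measure on
$\{-1,1\}^{\Z^d}$ by fixing the spins outside $\La_n$ arbitrarily.
Limits of measures are weak limits.

For finite $D\subset\Z^d$, let $\mu_D^\pm$ be the zero-field Ising
measure in $D$ with coupling $\be$ and all spins outside $D$ equal to
$\pm1$. The \emph{plus and minus states} are the limits
$\mu^\pm=\lim_{D\uparrow\Z^d}\mu_D^\pm$, see
\cite[Theorem~3.17]{FV}. That is, for every local function $f$ and
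$\ve>0$ there is a finite set $B$ such that
\begin{equation}\label{eq: phases}
  |\mu_D^\pm(f)-\mu^\pm(f)|\leq\ve
  \qquad\text{for all finite } D\supset B .
\end{equation}
This is the only result on the Ising model that the proof takes from
the literature.

\begin{thm}\label{thm: main}
Let $d\geq2$, $0<\la^*<\infty$, and
\begin{equation}\label{eq: beta0}
  \be\geq\be_0=6d\la^*+\tfrac12\log(5K),
  \qquad\text{where } K=6^{d+2}d^2 .
\end{equation}
Suppose that $\la_0$ is symmetrically distributed, has positive
variance, and satisfies $|\la_0|\leq\la^*$ a.s. If $k_1<k_2<\cdots$
are positive integers with
\begin{equation}\label{eq: sparse}
  \sum_n k_n^{-(d-1)/2}<\infty ,
\end{equation}
then $\Pro$-a.s.\ the limit points of
$\{\mu_{k_n}^\la\}_{n\in\N}$ are exactly $\mu^+$ and $\mu^-$. In
particular, this holds
\begin{enumerate}
\item for $k_n=n$, if $d>3$;
\item for $k_n=[n^{4-d+\om}]$ with any $\om>0$, if $d\in\{2,3\}$.
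\end{enumerate}
\end{thm}

Cases (1) and (2) make up Theorem~2.1 of \cite{EMN}. In case (2) the
terms of \eqref{eq: sparse} are of order $n^{-1-\om/2}$ for $d=2$ and
$n^{-1-\om}$ for $d=3$.

From now on we assume the hypotheses of the theorem, take $n\geq2$,
and consider only fields with $|\la_x|\leq\la^*$ for all $x$.
Randomness plays no role until Section~\ref{sec: prob}.

\section{Contour Representation}\label{sec: contours}

As in \cite{BK95,EMN}, contours may end on the boundary of the cube.
We define them by a parity argument of the kind used in \cite{Ti},
which saves us from discussing how they are nested.

A \emph{cut} is the set of all bonds joining some $A\subset\La_n$ to
$\La_n\setminus A$. Since $\La_n$ is connected, a cut determines the
pair $\{A,\La_n\setminus A\}$ of its \emph{sides}. Two bonds are
\emph{adjacent} if they are edges of a common unit square in $\La_n$,
so that each bond is adjacent to fewer than $6d$ others. A
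\emph{contour} is a non-empty cut $\ga$ which is connected under this
adjacency, and $|\ga|$ is its number of bonds. Its \emph{interior}
$\Inn\ga$ is the side with fewer sites or, in case of a tie, the side
containing the origin.

Given $\si\in\Om_n$, call a bond $\langle x,y\rangle$ \emph{broken}
if $\si_x\neq\si_y$, and let $\cD(\si)$ be the family of connected
components of the set of broken bonds.

\begin{lem}\label{lem: sign}
Every $\ga\in\cD(\si)$ is a contour, and the sign
\begin{equation}\label{eq: sign}
  s(\si)=\si_x\,(-1)^{|\{\ga\in\cD(\si):\ x\in\Inn\ga\}|}
\end{equation}
does not depend on $x\in\La_n$.
\end{lem}

\begin{proof}
A unit square has an even number of broken edges, and they all lie in
one component. Hence it has an even number of edges in $\ga$. Join
the lowest corner of $\La_n$ to $x$ by a path whose steps all
increase a coordinate, and put $x$ in $A$ if this path uses an odd
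number of bonds of $\ga$. The choice of path is irrelevant, because
any two choices are related by interchanges of consecutive steps, and
an interchange preserves the parity. Every bond is the last step of
such a path, so $\ga$ is the cut defined by $A$.

Now move $x$ along a bond. If the bond is broken, it lies in exactly
one $\ga\in\cD(\si)$, and both factors in \eqref{eq: sign} change
sign. Otherwise neither does.
\end{proof}

Clearly $s(-\si)=-s(\si)$. We define the two \emph{contour ensembles}
and the mean sign by
\[
  \mu_n^{\la,\pm}=\mu_n^\la(\,\cdot\mid s=\pm1),
  \qquad m_n^\la=\mu_n^\la(s),
\]
so that
\begin{equation}\label{eq: mixture}
  \mu_n^\la=\frac{1+m_n^\la}2\,\mu_n^{\la,+}
           +\frac{1-m_n^\la}2\,\mu_n^{\la,-} .
\end{equation}

The next lemma contains all the geometry we need. Part (1) is a
variant of \cite[Lemma~B.3]{BK95}. We prove it by the standard method
of counting canonical paths \cite{JS}.

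\begin{lem}\label{lem: geometry}
Let $\ga$ be a contour, $x\in\La_n$, and $\ell\geq1$.
\begin{enumerate}
\item $|\Inn\ga\cap\dL_n|\leq6d\,|\ga|$.
\item The ends of any path in $\Inn\ga$ are at distance less than
      $3|\ga|$.
\item At most $K^\ell$ contours with $\ell$ bonds have $x$ in their
      interior.
\end{enumerate}
\end{lem}

\begin{proof}
Let $A=\Inn\ga$. Join each $y\in A$ to each $z\in\La_n\setminus A$ by
the shortest path that corrects the coordinates in the order
$1,\dots,d$. There are at least $|A|\,n^d/2$ such paths, and each
uses a bond of $\ga$. A given bond in direction $i$ is used by at
most $n^{d+1}$ of them, since it determines $z_j$ for $j<i$ and $y_j$
for $j>i$. Hence $|A|\leq2n|\ga|$.

Fix a coordinate direction and partition $\La_n$ into rows of $n$
sites in that direction. At most $2|\ga|$ rows are contained in $A$,
and any other row meeting $A$ contains a bond of $\ga$. Thus $A$
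meets at most $3|\ga|$ rows in each direction. Every site of $\dL_n$
is one of the two ends of some row, which gives (1). Since $d\geq2$,
each coordinate is constant on the rows of some direction, so it
takes at most $3|\ga|$ values on $A$. This gives (2).

For (3), let $x\in\Inn\ga$ and $|\ga|=\ell$. Following a path from
$x$ until it first leaves $\Inn\ga$, we find by (2) a bond of $\ga$
with an end at distance less than $3\ell$ from $x$. There are at most
$2d(6\ell)^d$ possibilities for this bond. Starting from it and going
around a spanning tree, we can trace out $\ga$ in $2\ell-2$ steps
between adjacent bonds. The number of contours is therefore at most
$2d(6\ell)^d(6d)^{2\ell-2}\leq6^{d\ell}(6d)^{2\ell}=K^\ell$.
\end{proof}

\section{Peierls Control of the Contour Ensembles}\label{sec: control}

Erasing a contour does not change $s$, so the Peierls argument
\cite{Pe} works within each ensemble separately. For $x\in\La_n$ and
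an integer $k\geq0$, let $\cE_{x,k}$ be the event that $x$ is joined
to a site at distance at least $3k$ by a path on which all spins
equal $-s$. In particular, $\cE_{x,0}=\{\si_x=-s\}$.

\begin{prop}\label{prop: Peierls}
For all $x\in\La_n$ and $k\geq0$ one has
$\mu_n^{\la,\pm}(\cE_{x,k})\leq\frac14\,5^{-k}$. In particular,
\begin{equation}\label{eq: magnetization}
  \mu_n^{\la,+}(\si_x)\geq\tfrac12
  \qquad\text{and}\qquad
  \mu_n^{\la,-}(\si_x)\leq-\tfrac12 .
\end{equation}
\end{prop}

\begin{proof}
Fix a contour $\ga$. If $\ga\in\cD(\si)$, then flipping all spins in
$\Inn\ga$ removes $\ga$ from $\cD(\si)$ and leaves the other contours
as they are. This map is injective, and it preserves $s$ by
\eqref{eq: sign}. By Lemma~\ref{lem: geometry}(1), it lowers the
energy by at least $2\be|\ga|-12d\la^*|\ga|\geq|\ga|\log(5K)$. Hence
\[
  \mu_n^{\la,\pm}\bigl(\ga\in\cD(\si)\bigr)\leq(5K)^{-|\ga|} .
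\]

On $\cE_{x,k}$ we have $\si_x=-s$, so by \eqref{eq: sign} some
$\ga\in\cD(\si)$ has $x$ in its interior. A path of equal spins uses
no broken bond, so if it starts at $x$ it stays in $\Inn\ga$.
Lemma~\ref{lem: geometry}(2) then forces $|\ga|>k$, and
Lemma~\ref{lem: geometry}(3) yields
\[
  \mu_n^{\la,\pm}(\cE_{x,k})\leq\sum_{\ell>k}K^\ell(5K)^{-\ell}
  =\tfrac14\,5^{-k} .
\]
The case $k=0$ is \eqref{eq: magnetization}.
\end{proof}

To identify the limits we use the familiar argument that, without
long minus paths, the system is in the plus state; see \cite{Ru} and
\cite[Lemma~2.1]{GH}.

\begin{cor}\label{cor: limits}
If $m_n^\la\to\pm1$ along a subsequence, then
$\mu_n^\la\to\mu^\pm$ along the same subsequence.
\end{cor}

\begin{proof}
By spin-flip symmetry it suffices to treat the plus sign. Fix a local
function $f$ with $|f|\leq1$ and $\ve>0$. Take $B$ as in
\eqref{eq: phases}, so large that $f$ depends only on the spins in
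$B$.

Call $D\subset\La_n\setminus\dL_n$ \emph{shielded} if every site
outside $D$ with a neighbour in $D$ has spin $+1$. Unions of shielded
sets are shielded, so there is a largest one, $\De$, possibly empty.
The event $\{\De=D\}$ says that $D$ is shielded and no proper
superset of $D$ is, so it depends only on the spins outside $D$.
Given this event, the spins in $D$ therefore have law $\mu_D^+$. By
\eqref{eq: phases},
\begin{equation}\label{eq: Markov}
  |\mu_n^\la(f)-\mu^+(f)|\leq\ve+2\mu_n^\la(B\not\subset\De) .
\end{equation}

Let $M$ be the set of sites joined to $\dL_n$ by a path of minus
spins. Removing $M$ and all its neighbours from
$\La_n\setminus\dL_n$ leaves a shielded set. Hence, for large $n$,
the event $B\not\subset\De$ implies that $M$ contains a site of $B$
or a neighbour of one. There are at most $(2d+1)|B|$ such sites. For
any fixed $k$ they are at distance at least $3k$ from $\dL_n$ once
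$n$ is large, and then \eqref{eq: mixture} and
Proposition~\ref{prop: Peierls} give
\[
  \mu_n^\la(B\not\subset\De)\leq\frac{1-m_n^\la}2+(2d+1)|B|\,5^{-k} .
\]
Insert this into \eqref{eq: Markov}, let $n\to\infty$ along the
subsequence, and then let $k\to\infty$ and $\ve\to0$.
\end{proof}

\section{Probabilistic Analysis}\label{sec: prob}

It remains to study the random numbers $m_n^\la$. The following lemma
takes the place of the weak local-limit theorem of \cite{EMN}. Its
proof is the computation from the introduction, with the resampling
of one field instead of Gaussian integration by parts.

\begin{lem}\label{lem: key}
Let $\ka=\Exp(\la_0\tanh\la_0)$. Then $\ka>0$ and
\[
  \Exp\bigl[1-(m_n^\la)^2\bigr]
  \leq\frac{16\la^*}{\ka}\,|\dL_n|^{-1/2} .
\]
\end{lem}

\begin{proof}
We have $\ka>0$ because $\la_0$ is not a.s.\ zero. Write $m=m_n^\la$
and fix $x\in\dL_n$. By \eqref{eq: mixture} and
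\eqref{eq: magnetization},
\begin{equation}\label{eq: covariance}
  \mu_n^\la\bigl((s-m)\si_x\bigr)
  =\frac{1-m^2}2\,
   \bigl[\mu_n^{\la,+}(\si_x)-\mu_n^{\la,-}(\si_x)\bigr]
  \geq\frac{1-m^2}2 .
\end{equation}
Let $\la'$ be obtained from $\la$ by replacing $\la_x$ with an
independent copy $\la_x'$, and put $m'=m_n^{\la'}$ and
$h=\la_x'-\la_x$. The replacement multiplies the Boltzmann weights by
$e^{h\si_x}=(1+\si_x\tanh h)\cosh h$. As $\mu_n^\la(s-m)=0$, we get
\[
  m'-m=\mu_n^{\la'}(s-m)
  =\frac{\mu_n^\la\bigl((s-m)\si_x\bigr)\tanh h}
        {1+\mu_n^\la(\si_x)\tanh h} .
\]
The denominator lies in $(0,2)$, so \eqref{eq: covariance} gives
\begin{equation}\label{eq: response}
  h\,(m'-m)\geq\tfrac14\,(1-m^2)\,h\tanh h .
\end{equation}

We now take expectations in \eqref{eq: response}. The fields are
centred, $\la_x'$ is independent of $m$, and $\la_x$ is independent
of $m'$. So the left-hand side has mean
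$\Exp(\la_x'm')+\Exp(\la_xm)=2\,\Exp(\la_xm)$. On the right, $h\tanh
h$ is a non-negative increasing function of $|h|$. Given $\la$ and
$|\la_x'|$, symmetry shows that with probability at least $\frac12$
one has $\la_x\la_x'\leq0$, and hence $|h|\geq|\la_x'|$. Thus
$\Exp(h\tanh h\mid\la)\geq\ka/2$, and
\[
  \Exp(\la_xm)\geq\frac{\ka}{16}\,\Exp(1-m^2) .
\]
Summing over $x$, and using $|m|\leq1$ and the Cauchy-Schwarz
inequality, we conclude that
\[
  \frac{\ka}{16}\,|\dL_n|\;\Exp(1-m^2)
  \leq\Exp\,\Bigl|\sum_{x\in\dL_n}\la_x\Bigr|
  \leq\la^*|\dL_n|^{1/2} . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Since $|\dL_n|\geq n^{d-1}$, Lemma~\ref{lem: key} and
\eqref{eq: sparse} show that $\sum_n[1-(m_{k_n}^\la)^2]$ has finite
mean. Hence $|m_{k_n}^\la|\to1$ a.s.

Because $m_n^{-\la}=-m_n^\la$ and $\Pro$ is symmetric, each of the
events $\{m_n^\la\geq0\}$ and $\{m_n^\la\leq0\}$ has probability at
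least $\frac12$. The sets $\dL_n$ and $\dL_{n'}$ are disjoint when
$|n-n'|\geq2$, so the variables $m_{k_{2n}}^\la$, $n\in\N$, are
independent. By the second Borel-Cantelli lemma, a.s.\ infinitely
many of them are non-negative and infinitely many are non-positive.

Almost surely, therefore, $\{m_{k_n}^\la\}$ splits into two infinite
subsequences, one tending to $1$ and the other to $-1$. By
Corollary~\ref{cor: limits}, the measures $\mu_{k_n}^\la$ tend to
$\mu^+$ along the first and to $\mu^-$ along the second.
\end{proof}

The Newman-Stein metastate follows as well, with no sparsity
assumption; compare \cite[Corollary~5.5]{EMN} and
\cite[Theorem~3.2]{ENS06}.

\begin{cor}
For every $d\geq2$, $\Pro$-a.s.,
\[
  \lim_{N\to\infty}\frac1N\sum_{n=1}^N\de_{\mu_n^\la}
  =\frac12\,(\de_{\mu^+}+\de_{\mu^-}) .
\]
\end{cor}

\begin{proof}
Let $I^\pm=\{n\geq2:\ \pm m_n^\la\geq1-n^{-1/4}\}$. By
Lemma~\ref{lem: key}, Markov's inequality and symmetry,
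$\Pro(n\in I^\pm)\to\frac12$. The strong law of large numbers,
applied to even and odd $n$ separately, shows that the disjoint sets
$I^+$ and $I^-$ a.s.\ both have density $\frac12$. By
Corollary~\ref{cor: limits}, $\mu_n^\la\to\mu^\pm$ along $I^\pm$.
\end{proof}

\section{Concluding Remarks}\label{sec: remarks}

In \cite{EMN} the states $\mu^\pm$ are introduced as the limits of
$\mu_n^\la$ for the constant fields $\la\equiv\pm\be$, and are
identified there with the usual plus and minus states. This
identification can also be read off from our estimates. For
$\la\equiv u\in[0,\la^*]$, inequality \eqref{eq: covariance} gives
$dm/du\geq\frac12|\dL_n|(1-m^2)$, and $m=0$ at $u=0$. Hence
$m\geq\tanh(\la^*|\dL_n|/2)$ at $u=\la^*$, and the measures with
$\la\equiv\la^*$ converge to $\mu^+$ by Corollary~\ref{cor: limits}.
By the FKG inequality, the measure with $\la\equiv\be$ lies
stochastically between the one with $\la\equiv\la^*$ and
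$\mu_{\La_n}^+$, so it has the same limit.

The free-energy difference of our two ensembles is
$F_n^\la=\log\frac{1+m_n^\la}{1-m_n^\la}$. For fixed $a$,
Lemma~\ref{lem: key} thus gives
$\Pro(|F_n^\la|\leq a)=O(n^{-(d-1)/2})$. This is the rate of the toy
model, without the extra factor $n^\zeta$ that results from
\cite[Lemma~5.3]{EMN}. That lemma also covers windows of width
$n^\zeta$, which ours does not and which the theorem does not need.

The relation between $\be$ and $\la^*$ was used only in
Proposition~\ref{prop: Peierls}. For boundary bonds of full strength
no such bound holds uniformly in $\la$, so the argument does not
cover the model of \cite{ENS05}. Nor does it decide which mixtures
are limit points along the full sequence of cubes in $d=2,3$.

\end{document}
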